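\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{\bf Tight Product Structure for Excluded Tree Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every tree $T$, we determine the least $k$ such that, for some $c$, each $T$-minor-free graph is a subgraph of a product $H\boxtimes K_c$ with $\pw(H)\leq k$. This number was known to lie between $h-1$ and $2h-1$, where $h$ is the radius of $T$. We also show that if $T$ has $t$ vertices, then one can prescribe any $c$ and obtain $\pw(H)<2h+2t/c$. This is optimal up to a constant factor for every $T$ and $c$. In particular, pathwidth $O(h)$ is attained with $c=O(t/h)$, where the best previous bound was $c=t-2$.
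\end{abstract}

\section{Introduction}

Graphs that exclude a fixed tree $T$ as a minor have bounded pathwidth, by a theorem of Robertson and Seymour~\cite{RS}. If $T$ has $t\geq2$ vertices, then the optimal bound is $t-2$, as shown by Bienstock, Robertson, Seymour and Thomas~\cite{BRST} (see also~\cite{Diestel95}). Dujmovi\'c, Hickingbotham, Joret, Micek, Morin and Wood~\cite{DHJMMW} found a product version of this theorem: if $T$ has radius $h$ and maximum degree $d$, then each $T$-minor-free graph is contained in a product $H\boxtimes K_c$ with $\pw(H)\leq 2h-1$ and $c=(d+h-2)(t-1)$. Claus, Joret and Rambaud~\cite{CJR} recently lowered $c$ to $t-2$ (for $t\geq 3$). We strengthen these results in both parameters.

First consider the pathwidth of $H$. Following~\cite{DHJMMW}, write $g(T)$ for the least integer $k\geq 0$ for which there is a constant $c$ such that each $T$-minor-free graph is contained in some $H\boxtimes K_c$ with $\pw(H)\leq k$. It is proved in~\cite{DHJMMW} that
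\begin{equation}\label{Old}
h-1\leq g(T)\leq 2h-1,
\end{equation}
with equality on the left for paths and on the right for complete ternary trees. Our first theorem gives the value of $g(T)$ for every tree.

A \emph{word} is a finite sequence $w=w_1\dots w_\ell$ of 1s and 2s, possibly empty. Its \emph{weight} is $\|w\|:=w_1+\dots+w_\ell$. Let $U_w$ be the rooted tree of height $\ell$ in which each vertex at depth $i-1$ has $w_i$ children, for $1\leq i\leq\ell$. Let $V_{1w}$ consist of two copies of $U_w$ and an edge between their roots. Let $V_{2w}$ consist of three copies of $U_w$ and a new vertex adjacent to their roots. This defines a tree $V_w$ for every non-empty word $w$.

\begin{thm}\label{Exact}
For every tree $T$ with at least two vertices,
\[
g(T)=\max\{\|w\| : V_w\text{ is a minor of }T\}-1.
\]
\end{thm}

Theorem~\ref{Exact} implies \eqref{Old}. Indeed, a longest path in $T$ has $2h$ or $2h+1$ vertices. If $w$ has $\ell$ letters, then $V_w$ contains a path on $2\ell$ vertices, and it equals this path when all the letters are 1. So the word $1^h$ occurs in the maximum, and no word with more than $h$ letters does.

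It also follows that the bound $2h-1$ is tight exactly when $T$ has a $V_{2^h}$ minor, where $2^h$ denotes the word of $h$ twos. More generally, if $w$ contains $j$ twos, then $V_w$ has $2\cdot2^{j}$ or $\frac32\cdot 2^{j}$ leaves, according as $w$ starts with 1 or 2. Hence a tree $T$ with $\lambda$ leaves satisfies $g(T)\leq h-1+\log_2\lambda$. The same count shows that every value allowed by \eqref{Old} occurs: if $w$ consists of $h-j\geq 1$ ones followed by $j$ twos, then $V_w$ has radius $h$ and $g(V_w)=h+j-1$.

Now consider the clique size, which our proof of Theorem~\ref{Exact} does not optimise. The second theorem applies to every value of $c$.

\begin{thm}\label{TradeOff}
Let $T$ be a tree with $t\geq3$ vertices and radius $h$, and let $b$ be the largest height of a complete binary tree that is a minor of $T$. For every $c\in\NN$, each $T$-minor-free graph is contained in a product $H\boxtimes K_c$ with
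\[
\pw(H)\leq\min\left\{\,2h-1+2\floor{\frac{t-3}{c}},\;\; h+b-1+\floor{\frac{2t}{c}}\,\right\}.
\]
\end{thm}

The theorem of Claus, Joret and Rambaud is the case $c=t-2$ of the first bound. To see that Theorem~\ref{TradeOff} is tight, suppose that $\pw(H)\leq k-1$ can be guaranteed for given $T$ and $c$. Then $k\geq h$ by \eqref{Old}, and $k\geq(t-1)/c$ since $K_{t-1}$ has no $T$ minor. So our bound on $\pw(H)+1$ is within a factor 4 of optimal for all $T$ and $c$.

As noted in~\cite{CJR}, the graph $K_{t-1}$ forces $c\geq (t-1)/(2h)$ when $\pw(H)\leq2h-1$. This left a gap of order $h$ between the bounds on $c$. The next consequence of Theorem~\ref{TradeOff} closes the gap if the pathwidth may grow by $\varepsilon h$, and for many trees it needs no such allowance.

\begin{cor}\label{Cor}
Let $T,t,h,b$ be as in Theorem~\ref{TradeOff}, let $0<\varepsilon\leq1$, and let $c:=\ceil{2t/(\varepsilon h)}$. Then each $T$-minor-free graph is contained in a product $H\boxtimes K_c$ with $\pw(H)\leq(2+\varepsilon)h-1$. If $b\leq(1-\varepsilon)h$, for example if $T$ has at most $2^{(1-\varepsilon)h}$ leaves, then one can take $\pw(H)\leq 2h-1$.
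\end{cor}

For fixed $\varepsilon$, the product in Corollary~\ref{Cor} itself has pathwidth $O(t)$. So it retains the linear bound of~\cite{BRST}, whereas the product in~\cite{CJR} gives $O(ht)$. We do not know whether $\pw(H)\leq2h-1$ and $c=O(t/h)$ can be achieved together without any assumption on $b$.

\section{Background}

Graphs are finite and simple, and undefined terms are as in~\cite{Diestel5}. Connected graphs are non-empty. Let $\NN:=\{1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$, and let $x^+:=\max\{x,0\}$. A graph is \emph{contained} in $G$ if it is isomorphic to a subgraph of $G$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$.

A \emph{$T$-model} in $G$ assigns to the vertices of $T$ disjoint \emph{branch sets}, each inducing a connected subgraph of $G$, so that adjacent vertices receive sets joined by an edge. Such a model exists exactly when $T$ is a minor of $G$. If $G$ is connected, then any model can be enlarged so that a prescribed vertex lies in some branch set. For a rooted tree $T$, a model is \emph{$R$-rooted} if the branch set of the root meets the set $R$; we write \emph{$r$-rooted} when $R=\{r\}$. If $G$ has a root $r$ and an $r$-rooted $T$-model, then $T$ is a \emph{rooted minor} of $G$. The \emph{branches} of a rooted tree are the subtrees formed by a child of the root and its descendants, each rooted at that child.

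Tree-decompositions are needed only for the following standard fact (see~\cite{ISW}).

\begin{lem}\label{Hit}
Let $n,p\in\NN$, and let $\mathcal F$ be a family of connected subgraphs of a graph $G$ with $\tw(G)<p$. If no $n$ members of $\mathcal F$ are pairwise disjoint, then some set of at most $(n-1)p$ vertices meets every member of $\mathcal F$.
\end{lem}

A \emph{path-decomposition} of $G$ is a sequence of vertex sets, called \emph{bags}, such that the bags containing any given vertex form a non-empty interval, and each edge has both ends in some bag. The \emph{pathwidth} $\pw(G)$ is one less than the least possible size of a largest bag.

The product $H\boxtimes K_c$ has vertex set $V(H)\times[c]$, and distinct vertices are adjacent when their first coordinates are equal or adjacent. For a partition $\PP$ of $V(G)$, the \emph{quotient} $G/\PP$ has the parts as vertices, with two parts adjacent when an edge of $G$ joins them. Empty parts are ignored. The \emph{width} of $\PP$ is the size of a largest part. A graph is contained in $H\boxtimes K_c$ exactly when it has a partition of width at most $c$ whose quotient is contained in $H$~\cite{DJMMUW}.

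Let $\pi_c(G)$ be the minimum of $\pw(G/\PP)+1$ over all partitions $\PP$ of width at most $c$, with $\pi_c(G):=0$ if $G$ is empty. Thus, for $k\in\NN$, we have $\pi_c(G)\leq k$ if and only if $G$ is contained in some $H\boxtimes K_c$ with $\pw(H)\leq k-1$. Note that $\pi_c(G)$ is non-increasing in $c$, and is the maximum of $\pi_c$ over the components of $G$.

\begin{lem}\label{Assemble}
Let $X\subseteq V(G)$, let $\PP$ be a partition of $X$ of width at most $c$, and consider a path-decomposition of $G[X]/\PP$ with bags of size at most $k$. Suppose that for each component $C$ of $G-X$ there is a bag $B$ whose parts cover $N(V(C))$, such that $|B|+\pi_c(C)\leq k$. Then $\pi_c(G)\leq k$.
\end{lem}

\begin{proof}
For each $C$, take a partition and a path-decomposition $(A_1,\dots,A_s)$ of its quotient that attain $\pi_c(C)$. Add these parts to $\PP$, and insert the bags $B\cup A_1,\dots,B\cup A_s$ directly after the bag $B$ chosen for $C$.
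\end{proof}

Both upper bounds use the following procedure, which is an iterative form of the main induction in~\cite{DHJMMW}. A \emph{sweep} of $G$ starts from a set $D_0=X_0\subseteq V(G)$. At step $i\geq1$ we choose a set $Y_i\subseteq V(G)\setminus D_{i-1}$. Let $W_i$ be the set of vertices in those components of $G-D_{i-1}-Y_i$ that have a neighbour in $D_{i-1}$, and let
\[
X_i:=N(D_{i-1}\cup W_i)\qquad\text{and}\qquad D_i:=D_{i-1}\cup W_i\cup X_i.
\]
The first two properties below are immediate from the definition, and they imply the third.
\begin{enumerate}[(S1)]
\item $X_i\subseteq Y_i$ for $i\geq1$, and for $i\geq 0$ no vertex of $D_i\setminus X_i$ has a neighbour outside $D_i$.
\item $N(D_{i-1})\subseteq D_i$, and every component of $G[D_i]$ meets $X_0$.
\item $N(W_i)\subseteq X_{i-1}\cup X_i$, and no edge joins $X_i$ and $X_j$ when $|i-j|\geq2$.
\end{enumerate}

\section{Proofs}

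We begin with the upper bound in Theorem~\ref{Exact}. The plan is to identify trees that are unavoidable in graphs for which $\pi_c$ is large.

For a word $w$ and $n\in\NN$, define $O_{w,n}$ as follows. If $w$ is empty, then $O_{w,n}$ is the empty graph. If $w=aw'$ with $a\in\{1,2\}$, then start with a path, the \emph{stem}, which has one vertex if $a=1$ and $n$ vertices if $a=2$. One end of the stem is the root. Join each stem vertex to the roots of $n$ new copies of $O_{w',n}$, called its \emph{limbs}. When $w'$ is empty, the limbs are empty and nothing is added. For $n\leq n'$, the tree $O_{w,n}$ is a subtree of $O_{w,n'}$ with the same root.

\begin{lem}\label{Universal}
Let $w$ be a word, and let $T$ be a tree with at most $n$ vertices.
\begin{enumerate}[\textnormal{(a)}]
\item If $T$ is rooted and has no rooted $U_w$ minor, then $T$ embeds in $O_{w,n}$ with root mapped to root.
\item If $w$ is non-empty and $T$ has no $V_w$ minor, then $T$ is contained in $O_{w,n}$.
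\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) by induction on the length of $w$. If $w$ is empty, then $U_w=K_1$ and the claim is vacuous. Let $w=aw'$. Call a vertex $v$ \emph{big} if the subtree formed by $v$ and its descendants has a rooted $U_{w'}$ minor. If $a=1$, then the root has no big child. If $a=2$, then no vertex has two big children. Let $P$ be the path that starts at the root and moves to a big child for as long as possible. No component of $T-V(P)$ has a big root. So we can map $P$ into the stem and, by induction, these components into distinct limbs.

For (b), again let $w=aw'$. For adjacent vertices $x,y$, write $x\to y$ if the component of $T-x$ containing $y$, rooted at $y$, has a rooted $U_{w'}$ minor. By (a), it suffices to find a path $P$, with just one vertex if $a=1$, such that no arrow leaves $P$. If some vertex has no outgoing arrow, then we are done. Otherwise, since $T$ has fewer edges than vertices, some edge carries both arrows. This gives a $V_{1w'}$ minor, so $a=2$.

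Let $P$ be a maximal path of edges that carry both arrows, with at least one edge. Suppose that $x\to y$ with $x\in V(P)$ and $y\notin V(P)$. We have $x\to z$ for a neighbour $z$ of $x$ on $P$, and therefore $y\to x$. By maximality, $x$ is an internal vertex of $P$. So three arrows leave $x$, which gives a $V_{2w'}$ minor, a contradiction.
\end{proof}

\begin{lem}\label{Reroot}
Let $w$ be a non-empty word. If a connected graph $G$ has an $O_{w,2n}$ minor, then $G$ has an $r$-rooted $O_{w,n}$-model for every $r\in V(G)$.
\end{lem}

\begin{proof}
Take an $O_{w,2n}$-model in which $r$ lies in some branch set. If this branch set belongs to a limb, then merge the whole limb into its stem vertex. Now $r$ is in the branch set of a stem vertex $y$, and every stem vertex still has at least $n$ limbs. If $w$ starts with 2, then $y$ is an end of an $n$-vertex subpath of the stem. So in both cases we find $O_{w,n}$ with root $y$.
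\end{proof}

The next lemma supplies the sets $Y_i$ for a sweep. The argument follows~\cite{DHJMMW}.

\begin{lem}\label{Fence}
Let $j,n,p,s\in\NN$. Let $G$ be a graph with $\tw(G)<p$ that has no $O_{1w,n}$ minor with $\|w\|=j$. If $D\subseteq V(G)$ and $G[D]$ has at most $s$ components, then there is a set $Y\subseteq V(G)\setminus D$ with $|Y|\leq 2^jnps$ such that no component of $G-D-Y$ with a neighbour in $D$ has an $O_{w,2n}$ minor with $\|w\|=j$.
\end{lem}

\begin{proof}
Fix a component $K$ of $G[D]$ and a word $w$ of weight $j$. Consider the connected subgraphs of $G-D$ that have a neighbour in $K$ and an $O_{w,2n}$ minor. By Lemma~\ref{Reroot}, each has an $N(V(K))$-rooted $O_{w,n}$-model. So $n$ disjoint such subgraphs, together with $K$, would give an $O_{1w,n}$ minor. By Lemma~\ref{Hit}, at most $np$ vertices of $G-D$ meet them all. Take the union of these sets over the at most $2^js$ choices of $(K,w)$.
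\end{proof}

The following variant of the star--comb argument lets us delete all $O_{1w,n+2}$ minors at once when the two heavier words $11w$ and $2w$ are excluded.

\begin{lem}\label{StarComb}
Let $w$ be a word and $n\geq3$. If a connected graph has $n^2+n$ disjoint $O_{1w,n+2}$-models, then it has an $O_{11w,n}$ minor or an $O_{2w,n}$ minor.
\end{lem}

\begin{proof}
Contract each branch set, and extend the resulting copies of $O_{1w,n+2}$ to a spanning tree $F$. Let $Z$ be the set of roots of these copies, and let $F_0$ be the smallest subtree of $F$ containing $Z$. All leaves of $F_0$ are in $Z$. A limb of $z\in Z$ meets $F_0$ only if $F_0$ contains the edge from $z$ to that limb. So if $z$ has degree at most 2 in $F_0$, then at least $n$ of its limbs avoid $F_0$.

If $F_0$ has at least $n$ leaves, then contracting its non-leaf vertices to a single vertex gives an $O_{11w,n}$ minor. Otherwise $F_0$ is a union of fewer than $n$ paths and has fewer than $n$ vertices of degree at least 3. So one of these paths contains $n$ vertices of $Z$ that have degree at most 2 in $F_0$. This path and the limbs of these vertices give an $O_{2w,n}$ minor.
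\end{proof}

\begin{lem}\label{Unavoidable}
For all integers $k\geq0$, $n\geq3$ and $p\geq1$ there exists $c\in\NN$ with the following property. If $\tw(G)<p$ and $G$ has no $O_{w,n}$ minor with $\|w\|=k+1$, then $\pi_c(G)\leq k$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=0$, then $G$ is empty since $O_{1,n}=K_1$. If $k=1$, then Lemma~\ref{StarComb} with the empty word shows that each component has fewer than $n^2+n$ vertices, and the components serve as parts.

Let $k\geq2$ and $n':=n+2$. Choose $c_0$ so that the lemma holds with $c=c_0$ for both $(k-1,2n',p)$ and $(k-2,2n',p)$. Let
\[
s_0:=2^k(n^2+n)p,\quad s_1:=2^kn'ps_0,\quad s_2:=2^kn'ps_1,\quad c:=\max\{c_0,\,s_0+s_1,\,s_2\}.
\]
It suffices to treat connected $G$. If $\|w\|=k-1$, then $11w$ and $2w$ have weight $k+1$, so by Lemma~\ref{StarComb} there are no $n^2+n$ disjoint $O_{1w,n'}$-models in $G$. Applying Lemma~\ref{Hit} for each such $w$, and adding a vertex if necessary, we obtain a non-empty set $S$ with $|S|\leq s_0$ such that
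\begin{equation}\label{Clean}
G-S\text{ has no }O_{1w,n'}\text{ minor with }\|w\|=k-1.
\end{equation}

We first deal with the neighbourhood of $S$. Since $G$ has no $O_{1w,n'}$ minor with $\|w\|=k$, Lemma~\ref{Fence} applies with $j=k$ and $D=S$. Let $X_0$ be the resulting set, so $|X_0|\leq s_1$. Let $W_0$ be the set of vertices in those components of $G-S-X_0$ that have a neighbour in $S$. By induction,
\[
\pi_c(G[W_0])\leq k-1.
\]
Let $J:=G-S-W_0$. Every edge from $S\cup W_0$ to $J$ ends in $X_0$. Since $G$ is connected and $S$ is non-empty, every component of $J$ meets $X_0$.

Now sweep $J$ from $X_0$. By (S2), $J[D_{i-1}]$ has at most $s_1$ components. So by \eqref{Clean} we may choose $Y_i$ by applying Lemma~\ref{Fence} to $J$ with $j=k-1$ and $D=D_{i-1}$. For $i\geq1$ we then have $|X_i|\leq s_2$ and, by induction,
\[
\pi_c(G[W_i])\leq k-2.
\]
By (S2), $D_q=V(J)$ for some $q\geq 0$. Let $X:=S\cup X_0\cup\dots\cup X_q$, partitioned into $S\cup X_0,X_1,\dots,X_q$. This partition has width at most $c$, and by (S3) its quotient has the path-decomposition
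\[
\{S\cup X_0\},\ \{S\cup X_0,X_1\},\ \{X_1,X_2\},\ \dots,\ \{X_{q-1},X_q\}.
\]
Each component of $G-X$ lies in some $W_i$. The first bag, which has size 1, covers $N(W_0)$. For $i\geq1$, a bag of size at most 2 covers $N(W_i)$. Lemma~\ref{Assemble} gives $\pi_c(G)\leq k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Exact}]
Let $k$ be the largest weight of a word $w$ such that $V_w$ is a minor of $T$, and let $n:=\max\{|V(T)|,3\}$. By Lemma~\ref{Universal}(b), $T$ is contained in $O_{w,n}$ for every word $w$ of weight $k+1$. So a $T$-minor-free graph $G$ has none of these trees as a minor. Also $\tw(G)\leq\pw(G)<n$ by~\cite{BRST}. By Lemma~\ref{Unavoidable}, $\pi_c(G)\leq k$ for some $c$ that depends only on $T$. Hence $g(T)\leq k-1$.
\end{proof}

Next we prove Theorem~\ref{TradeOff}. The following lemma cuts off a rooted model with few vertices. It is implicit in~\cite{CJR}, and its unrooted form is implicit in the work of Dujmovi\'c, Joret, Micek and Morin~\cite{DJMM}. We include a proof, which uses the method of Diestel~\cite{Diestel95}.

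\begin{lem}\label{Cut}
Let $\TT$ be a set of rooted trees, and let $S\in\TT$ have $s$ vertices. Let $G$ be a graph and $R\subseteq V(G)$. Call $A\subseteq V(G)$ \emph{free} if $G[A]$ has no $R$-rooted model of a tree in $\TT$. If $V(G)$ is not free, then there are sets $Z\subseteq Q\subseteq V(G)$ with $|Z|\leq s$ such that $G[Q]$ is connected, $Q$ is not free, $Q\setminus Z$ is free, and $N(Q\setminus Z)\subseteq Z$.
\end{lem}

\begin{proof}
By passing to a component, assume that $G$ is connected. Fix $r\in R$. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$, and it is \emph{free} if $A$ is free. Say that $(A',B')$ is \emph{above} $(A,B)$ if $A\subseteq A'$ and $B\supseteq B'$.

Suppose that some separation $(A,B)$ of order at most $s$ is not free, but $A\setminus B$ is free. Then let $Q$ be the vertex set of a component of $G[A]$ that is not free, and let $Z:=Q\cap B$. These sets are as required. So assume, for a contradiction, that
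\begin{equation}\label{Free}
\text{every separation $(A,B)$ of order at most $s$ with $A\setminus B$ free is free.}
\end{equation}

List $V(S)$ as $v_1,\dots,v_s$ with each non-root vertex after its parent. Call a free separation $(A,B)$ of order $i$ \emph{$i$-good} if no free separation above it has smaller order, and $G[A]$ has an $r$-rooted model of $S[\{v_1,\dots,v_i\}]$ in which each branch set has exactly one vertex in $A\cap B$. The separation $(\{r\},V(G))$ is free by \eqref{Free}. The only separation of order 0 above it is $(V(G),\varnothing)$, which is not free. So it is 1-good.

Let $(A,B)$ be $i$-good with $i<s$. Among the free separations of order $i$ above $(A,B)$, let $(A',B')$ be maximal. Every separation between these two is free, and so has order at least $i$. By Menger's Theorem, $G[B\cap A']$ contains $i$ disjoint paths from $A\cap B$ to $A'\cap B'$. Each meets $A$ only in its first vertex and $B'$ only in its last. Extending the branch sets along these paths shows that $(A',B')$ is $i$-good.

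Let $x$ be the vertex of $A'\cap B'$ in the branch set of the parent of $v_{i+1}$. Then $x$ has a neighbour $y\in B'\setminus A'$, since otherwise $(A',B'\setminus\{x\})$ is a free separation of order $i-1$. By \eqref{Free}, $(A'\cup\{y\},B')$ is free. By the maximality of $(A',B')$, every free separation above it has order at least $i+1$. With $\{y\}$ as the branch set of $v_{i+1}$, it is therefore $(i+1)$-good.

Thus there is an $s$-good separation $(A,B)$. Then $A$ is free and $G[A]$ has an $r$-rooted $S$-model, a contradiction.
\end{proof}

Say that a connected graph $C$ \emph{misses} a rooted tree $S$ if, for some $v\in V(C)$, there is no $v$-rooted $S$-model in $C$. In the next lemma, the greedy construction of $Y$ and the bound on its size come from~\cite{DJMM,CJR}. The new point is the alternative between (a) and (b).

\begin{lem}\label{Step}
Let $T$ be a rooted tree with branches $T_1,\dots,T_d$, where $d\geq2$. Let $t_i:=|V(T_i)|$ and $m:=\sum_i t_i-\max_i t_i$. Let $G$ be a connected graph with no $r$-rooted $T$-model, and let $D$ be a set containing $r$ with $G[D]$ connected. Then there is a set $Y\subseteq V(G)\setminus D$ with $|Y|\leq m$ such that
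\begin{enumerate}[\textnormal{(a)}]
\item each component of $G-D-Y$ with a neighbour in $D$ misses $T_i$ for at least two indices $i$, or
\item each component of $G-D-Y$ misses $T_i$ for at least one index $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R:=N(D)$. Start with $I:=[d]$ and $G':=G-D$. While $|I|\geq2$ and $G'$ has an $R$-rooted $T_i$-model for some $i\in I$, do the following. Apply Lemma~\ref{Cut} to $G'$ and $\{T_i:i\in I\}$, with $S$ a smallest of these trees, to obtain $Q$ and $Z$. Choose $i\in I$ such that $G[Q]$ has an $R$-rooted $T_i$-model, and set $Q_i:=Q$ and $Z_i:=Z$. Then remove $i$ from $I$, and delete $Q_i$ from $G'$.

From now on $I$ and $G'$ have their final values. Let $Y$ be the union of the sets $Z_i$, and fix $j\in I$. Then $|Z_i|\leq\min\{t_i,t_j\}$ for each $i\notin I$. Fix a largest branch $T_\ell$. Using $|Z_i|\leq t_i$ for $i\neq\ell$, and $|Z_\ell|\leq t_j$ if $\ell\notin I$, we get $|Y|\leq m$. Each component of $G-D-Y$ either lies in some $Q_i\setminus Z_i$ or is a component of $G'$. For a component of the first kind, there are at least two indices $i'$, one of them $j$, such that it has no $R$-rooted $T_{i'}$-model.

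Suppose that (a) fails for a component $C$. Then $C$ meets $R$, and has an $R$-rooted $T_i$-model for all but at most one index $i$. So $C$ is a component of $G'$, and the stopping rule implies that $I=\{j\}$. There is no $R$-rooted $T_j$-model in $G'$, since together with $D$ and the models in the sets $Q_i$ it would form an $r$-rooted $T$-model. Hence $C$ has an $R$-rooted $T_i$-model for every $i\neq j$. So $C$ can take over the role of any one set $Q_i$.

We now verify (b) by showing that each component $C'$ of $G-D-Y$ misses $T_j$. We have seen that $C'$ has no $R$-rooted $T_j$-model, so assume that $C'$ avoids $R$. In particular $C'\neq C$. Since $G$ is connected, $C'$ lies in some $Q_i$ or has a neighbour in some $Q_i$. Thus $G[Q_i\cup V(C')]$ is connected and meets $R$. Let $P$ be a shortest path from $R$ to $V(C')$ in this graph, and let $v$ be its end in $C'$. Suppose that $C'$ has a $v$-rooted $T_j$-model. Combine it with the root branch set $D\cup V(P-v)$, the $T_i$-model in $C$, and the $T_{i'}$-model in $Q_{i'}$ for each $i'\notin\{i,j\}$. The result is an $r$-rooted $T$-model, a contradiction. So $C'$ misses $T_j$.
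\end{proof}

Theorem~\ref{TradeOff} follows from the next lemma, applied to each component of a $T$-minor-free graph with $T$ rooted at a central vertex. The lemma holds for all $c$ because the separators at each level of the induction are paid for by vertices outside a largest branch. Their size bounds therefore sum to at most $t$ over all levels.

\begin{lem}\label{Rooted}
Let $T$ be a rooted tree with $t$ vertices and height $h$, and let $\beta$ be the largest height of a complete binary tree that is a rooted minor of $T$. If a connected graph $G$ misses $T$, then for every $c\in\NN$,
\[
\pi_c(G)\leq\min\bigl\{\,2h+2\floor{(t-3)^+/c},\;\; h+\beta+\floor{2t/c}\,\bigr\}.
\]
\end{lem}

\begin{proof}
We use induction on $t$. Choose $r\in V(G)$ such that $G$ has no $r$-rooted $T$-model. Then $t\geq2$ and $h\geq 1$. If $T$ has just one branch, then each component of $G-r$ misses that branch, which has height $h-1$. The result then follows from induction and Lemma~\ref{Assemble} with $X=\{r\}$.

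So assume that $T$ has at least two branches; thus $\beta\geq1$. Let $t'$ be the number of vertices in a largest branch, and let $m:=t-1-t'\geq1$. Let
\[
\alpha:=2(h-1)+2\floor{(t'-3)^+/c}\qquad\text{and}\qquad\gamma:=h-1+\beta+\floor{2t'/c}.
\]
By induction, a connected graph that misses a branch has $\pi_c$ at most $k_1:=\min\{\alpha,\gamma\}$. By the definition of $\beta$, at most one branch has the complete binary tree of height $\beta$ as a rooted minor. So a connected graph that misses two branches has $\pi_c$ at most $k_2:=\min\{\alpha,\gamma-1\}$.

Sweep $G$ from $X_0:=\{r\}$. By (S2), each $G[D_i]$ is connected, so Lemma~\ref{Step} applies to $D_i$. If some set $Y$ of size at most $m$ satisfies (b), then stop and let $q:=i$. Otherwise let $Y_{i+1}$ be a set of size at most $m$ that satisfies (a). The sweep stops, since $D_i$ grows by (S2), and (b) holds when $D_i=V(G)$. We have
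\[
|X_i|\leq m,\qquad \pi_c(G[W_i])\leq k_2,\qquad \pi_c(G-D_q-Y)\leq k_1.
\]

Let $X:=X_0\cup\dots\cup X_q\cup Y$. For $i<q$, split $X_i$ into at most $\ceil{m/c}$ parts of size at most $c$. List $X_q\cup Y$ with the vertices of $X_q$ first, and cut the list into consecutive blocks of size $c$, the last possibly smaller. This gives at most $\ceil{2m/c}$ further parts, of which at most $\ceil{m/c}$ meet $X_q$.

For $1\leq i\leq q$, let $B_i$ be the set of parts that meet $X_{i-1}\cup X_i$. Let $B_{q+1}$ be the set of parts in $X_q\cup Y$. By (S1) and (S3), $(B_1,\dots,B_{q+1})$ is a path-decomposition of the quotient of $G[X]$, the bag $B_i$ covers $N(W_i)$ for $i\leq q$, and $B_{q+1}$ covers the neighbourhood of each component of $G-D_q-Y$. By Lemma~\ref{Assemble},
\begin{equation}\label{Rec}
\pi_c(G)\leq\max\bigl\{\,\ceil{2m/c}+k_1,\;\;2\ceil{m/c}+k_2\,\bigr\}.
\end{equation}
Since $(m-1)+(t'-3)^+\leq(m-1)+(t'-1)=t-3$, both terms in \eqref{Rec} are at most
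\[
2\ceil{m/c}+\alpha=2h+2\floor{(m-1)/c}+2\floor{(t'-3)^+/c}\leq2h+2\floor{(t-3)/c}.
\]
Since $\ceil{2m/c}\leq\floor{2m/c}+1$ and $2\ceil{m/c}\leq\floor{2m/c}+2$, both terms are also at most
\[
\floor{2m/c}+1+\gamma\leq h+\beta+\floor{2t/c}.\qedhere
\]
\end{proof}

It remains to prove the lower bound in Theorem~\ref{Exact}. If $V_w$ is a minor of $T$, then $V_w$-minor-free graphs are $T$-minor-free, so the following lemma suffices. The construction adapts the one used for complete ternary trees in~\cite{DHJMMW}, which builds on work of Norin, Scott, Seymour and Wood~\cite{NSSW}. Here there are two kinds of step, and each copy is attached through its root only.

\begin{lem}\label{Lower}
For every non-empty word $w$ and every $c\in\NN$, there is a $V_w$-minor-free graph $L_w$ with $\pi_c(L_w)\geq\|w\|$.
\end{lem}

\begin{proof}
Write $w=aw'$ with $a\in\{1,2\}$. Let $P$ be a single vertex if $a=1$, and a path on $c+1$ vertices if $a=2$. The root $r$ of $L_w$ is an end of $P$. If $w'$ is empty, let $L_w:=P$. Otherwise, for each clique $K$ of size $a$ in $P$, add $2c\|w\|$ new copies of $L_{w'}$, and join the root of each copy to every vertex of $K$. The resulting graph $L_w$ is connected.

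We first show by induction that $L_w$ has no $r$-rooted $U_w$-model. Such a model consists of a root branch set $Z$ containing $r$, and $a$ disjoint $U_{w'}$-models whose root branch sets are adjacent to $Z$. Let $M_1,\dots,M_a$ be the vertex sets of these models.

Suppose that some $M_i$ avoids $P$. Then $M_i$ lies in a copy $L'$ of $L_{w'}$, with root $r'$ say. Take a path from $r$ to the root branch set of $M_i$ with all but its last vertex in $Z$. This path enters $L'$ at $r'$ and then stays in $L'$. Adding its part in $L'$ to the root branch set of $M_i$ gives an $r'$-rooted $U_{w'}$-model in $L'$, contrary to induction.

So each $M_i$ meets $P$. If $a=1$, this is impossible since $V(P)\subseteq Z$. If $a=2$, take $x_i\in M_i\cap V(P)$, where without loss of generality $x_1$ lies between $r$ and $x_2$ on $P$. Then $x_1$ separates $r$ from $x_2$ in $L_w$. But $Z\cup M_2$ induces a connected subgraph that contains $r$ and $x_2$ and avoids $x_1$. This contradiction proves the claim.

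Now suppose that $L_w$ has a $V_w$-model. We may assume that $r$ lies in a branch set. If $a=1$, then merge the copy of $U_{w'}$ whose model contains $r$ into a single branch set. If $a=2$, then merge the central vertex and one copy of $U_{w'}$ into a single branch set, choosing the copy so that this set contains $r$. In both cases we obtain an $r$-rooted $U_w$-model. So $L_w$ is $V_w$-minor-free.

Finally, we show by induction that $\pi_c(L_w)\geq\|w\|$. Suppose that $L_w$ has a partition of width at most $c$ whose quotient has a path-decomposition $(B_1,\dots,B_s)$ with all bags of size less than $\|w\|$. By the choice of $P$, it has a clique $K$ of size $a$ whose vertices lie in $a$ distinct parts. The bags containing all these $a$ parts form a non-empty interval $B_i,\dots,B_j$. In particular $\|w\|>a$, so $w'$ is non-empty.

The parts in $B_i\cup B_j$ cover fewer than $2c\|w\|$ vertices. So some copy $L'$ of $L_{w'}$ attached to $K$ avoids all of them. Since $L'$ is connected, the indices of the bags that contain a part meeting $L'$ form an interval $I$, and $i,j\notin I$. The root of $L'$ forms a clique with $K$, and every clique of the quotient lies in a bag. So $I$ meets $\{i,\dots,j\}$, and is therefore contained in it. Restrict the partition and the path-decomposition to $L'$. By induction, some bag with index in $I$ has at least $\|w'\|$ parts meeting $L'$. This bag also contains the $a$ parts meeting $K$, which avoid $L'$. Its size is thus at least $\|w\|$, a contradiction.
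\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour and R.~Thomas. Quickly excluding a forest. \emph{J. Combin. Theory Ser. B} 52(2):274--283, 1991.
\bibitem{CJR} Q.~Claus, G.~Joret and C.~Rambaud. Blow-up structure of graphs excluding a tree or an apex-tree as a minor. arXiv:2603.16615, 2026.
\bibitem{Diestel95} R.~Diestel. Graph Minors I: a short proof of the path-width theorem. \emph{Combin. Probab. Comput.} 4:27--30, 1995.
\bibitem{Diestel5} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition.
\bibitem{DHJMMW} V.~Dujmovi\'c, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood. The Excluded Tree Minor Theorem revisited. \emph{Combin. Probab. Comput.} 33, 2024. arXiv:2303.14970.
\bibitem{DJMM} V.~Dujmovi\'c, G.~Joret, P.~Micek and P.~Morin. Tight bound for the Erd\H{o}s--P\'osa property of tree minors. arXiv:2403.06370, 2024.
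\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R.~Wood. Planar graphs have bounded queue-number. \emph{J. ACM} 67(4), 2020.
\bibitem{ISW} F.~Illingworth, A.~Scott and D.~R.~Wood. Product structure of graphs with an excluded minor. arXiv:2104.06627.
\bibitem{NSSW} S.~Norin, A.~Scott, P.~Seymour and D.~R.~Wood. Clustered colouring in minor-closed classes. \emph{Combinatorica} 39(6):1387--1412, 2019.
\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. I. Excluding a forest. \emph{J. Combin. Theory Ser. B} 35(1):39--61, 1983.
\end{thebibliography}}
\end{document}
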